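\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bep}{\bar{\varepsilon}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal rate for the incompressible limit]{Optimal rate and uniform convergence for the incompressible limit of a viscous tumor growth model with general initial density}
\author{Claude}
\date{Autonomous unpublished manuscript}

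\begin{abstract}
We consider the incompressible limit of the Perthame--Vauchelet model of tumor growth under Brinkman's law. For every measurable initial density with values in $[0,1]$, and in every dimension, the limit problem has a unique solution. We prove convergence to it along trajectories at the optimal rate $1/k$, where $k$ is the stiffness of the pressure law. This extends the uniform convergence theorem of Kim and Turanova from patches to general densities and determines the motion of the pressure zone. The proof rests on the fact that the flow is H\"older continuous with every exponent below one, for all times.
\end{abstract}
\maketitle

\section{Introduction}

In the model of Perthame and Vauchelet \cite{PV}, the density $n_k\geq 0$ of tumor cells on $\rr^d\times[0,\infty)$ and their pressure $p_k$ obey
\begin{equation}\label{model}
\begin{cases}
\partial_t n_k-\diver(n_kDW_k)=n_kG(p_k),\\
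-\nu\Delta W_k+W_k=p_k,
\end{cases}
\qquad p_k=\Pi_k(n_k):=\frac{k}{k-1}n_k^{k-1}.
\end{equation}
The viscosity $\nu>0$ is fixed, $k\geq2$, and the growth rate satisfies
\begin{equation}\label{G}
G\in C^1(\rr),\qquad G'\leq-\alpha<0,\qquad G(P_M)=0\ \text{ for some }P_M>0.
\end{equation}
As $k\to\infty$ one expects the incompressible system
\begin{equation}\label{limit}
\begin{cases}
\partial_t n_\infty-\diver(n_\infty DW_\infty)=n_\infty G(p_\infty),\\
-\nu\Delta W_\infty+W_\infty=p_\infty,
\end{cases}
\qquad n_\infty\leq1,\quad p_\infty(1-n_\infty)=0.
\end{equation}
By a \emph{solution} of either system we mean a nonnegative distributional solution, with prescribed initial density, that is bounded on $\rr^d\times(0,T)$ for each $T$.

Suppose that the limiting initial density is a patch, that is, the indicator of a set. Then convergence in $L^1_{loc}$ along a subsequence was proved in \cite{PV}. Kim and Turanova \cite{KT} showed that, along a subsequence, $n_k$ and $p_k$ converge locally uniformly away from the boundary of the patch and $W_k$ converges in $W^{2,r}_{loc}$. Both papers exclude a region $\{0<n_\infty<1\}$, and \cite{KT} leaves open the velocity of the pressure zone when such a region is present.

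Here we treat arbitrary initial densities. We show that the limit is unique, that the whole sequence converges, and that the error is of order $1/k$, which is optimal.

\subsection*{Heuristics}
Set
\[
h=Id-\nu G,\qquad H=h^{-1},\qquad \Theta=1+\nu\alpha,
\]
so that $h'\geq\Theta>1$ and $H(0)>0$. For $2\leq k\leq\infty$, let $X_k(a,t)$ be the trajectory of $-DW_k$ that starts at $a$. We write $N_k$, $P_k$, $w_k$ for the values of $n_k$, $p_k$, $W_k$ at $(X_k(a,t),t)$, and a dot for the time derivative at fixed $a$. The density equation becomes
\begin{equation}\label{Node}
\nu\dot N_k=N_k\,(w_k-h(P_k)).
\end{equation}
A cell that felt no pressure would have density $\rho_k$, and would reach density one at time $\tau_k$, where
\begin{equation}\label{rho}
\rho_k(a,t)=n_k^0(a)\exp\int_0^t\Big(G(0)+\frac{w_k(a,s)}{\nu}\Big)ds,\qquad
\tau_k(a)=\inf\{t\geq0:\rho_k(a,t)\geq1\}.
\end{equation}
Here $n_k^0$ is the initial density and $\inf\emptyset=\infty$. In the limit, the pressure acts only from that time on, and then it holds the density at one. This suggests
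\begin{equation}\label{formula}
N_\infty=\min\{1,\rho_\infty\},\qquad P_\infty=H(w_\infty)\chi_{\{t\geq\tau_\infty\}}.
\end{equation}

In the original variables, define $\theta$ by $\theta(X_\infty(a,t),t)=\rho_\infty(a,t)$. The pressure zone $\Omega_t=\{p_\infty(\cdot,t)>0\}$ is then
\begin{equation}\label{levelset}
\Omega_t=\{\theta(\cdot,t)\geq1\},\qquad \theta_t-D\theta\cdot DW_\infty=\Big(G(0)+\frac{W_\infty}{\nu}\Big)\theta,\qquad\theta(\cdot,0)=n_\infty^0.
\end{equation}
Where $\theta$ is $C^1$ and $D\theta\neq0$, this says that $\partial\Omega_t$ moves along its outer normal $\mathbf n$ with speed
\[
-DW_\infty\cdot\mathbf n+\frac{G(0)+W_\infty/\nu}{|Dn_\infty|},
\]
with $Dn_\infty$ taken from outside $\Omega_t$. For a patch, \eqref{levelset} reduces to transport by $-DW_\infty$.

\subsection*{Initial data}
We assume only that $n_\infty^0$ and the $n_k^0$ are nonnegative Borel functions with
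\begin{equation}\label{initial}
n_\infty^0\leq1,\qquad p_k^0:=\Pi_k(n_k^0)\leq M,
\end{equation}
for a fixed $M\geq\max\{2,P_M\}$. No integrability, regularity or preparation of the pressure is required, and $n_k^0=n_\infty^0$ is admissible.

To measure the distance between the data, fix $q\in(d,\infty)$ and put
\[
\omega(z)=(1+|z|)^{-d-1},\qquad\langle g\rangle=(\omega*|g|^q)^{1/q},
\]
\[
\ep_k=\frac1k+\langle n_k^0-n_\infty^0\rangle,\qquad\bep_k=\ep_k+|n_k^0-n_\infty^0|.
\]
These are functions on $\rr^d$. If $n_k^0\to n_\infty^0$ in $L^1_{loc}$, then $\ep_k\to0$ locally uniformly. If $\sup|n_k^0-n_\infty^0|=O(1/k)$, then $\ep_k$ and $\bep_k$ are $O(1/k)$ uniformly.

\subsection*{Main result}
Solutions of \eqref{model} exist for all such data (Appendix \ref{app}). Pointwise statements refer to the representatives fixed in Lemma \ref{lem:lagr}.

\begin{thm}\label{main}
Assume \eqref{G} and \eqref{initial}, and let $(n_k,p_k,W_k)$ be any solutions of \eqref{model} with data $n_k^0$.
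\begin{itemize}
\item[(a)] The system \eqref{limit} has exactly one solution with datum $n_\infty^0$. It satisfies \eqref{formula}.
\item[(b)] For each $T>0$ there is $C=C(d,\nu,G,M,q,T)$ such that, for all $k\geq2$, $a\in\rr^d$ and $t\in[0,T]$,
\begin{gather*}
|X_k-X_\infty|(a,t)+\int_0^T|w_k-w_\infty|(a,s)\,ds\leq C\ep_k(a),\\
|N_k-N_\infty|(a,t)+|\tau_k\wedge T-\tau_\infty\wedge T|(a)+\int_0^T|P_k-P_\infty|(a,s)\,ds\leq C\bep_k(a).
\end{gather*}
\end{itemize}
Suppose also that $n_k^0\to n_\infty^0$ in $L^1_{loc}$. Let $\cT$ be the at most countable set of times $t\in(0,\infty)$ for which $|\{\tau_\infty=t\}|>0$. Then the following hold for the whole sequence.
\begin{itemize}
\item[(c)] $W_k\to W_\infty$ in $W^{2,r}_{loc}(\rr^d)$ for every $r<\infty$, uniformly for $t$ in compact subsets of $(0,\infty)\setminus\cT$. If $p_k^0\to p_\infty(\cdot,0)$ in $L^1_{loc}$, this holds on compact subsets of $[0,\infty)\setminus\cT$.
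\item[(d)] Let $O$ be an open set on which $n_\infty^0$ is continuous and $n_k^0\to n_\infty^0$ locally uniformly, and let $\cO=\{(X_\infty(a,t),t):a\in O,\ t>0\}$. Then $n_k\to n_\infty$ locally uniformly in $\cO$. Moreover, $p_k\to p_\infty$ uniformly on each compact subset of $\cO$ that meets neither $\partial\{p_\infty>0\}$ nor $\rr^d\times\cT$.
\end{itemize}
\end{thm}

For general data the rate is stated along trajectories, because $n_\infty^0$ has no modulus of continuity. For patches we also obtain it in the original variables, with no assumption on the boundary.

\begin{thm}\label{patch}
Let $\Omega_0$ be a Borel set other than $\emptyset$ and $\rr^d$, and let $n_\infty^0=\chi_{\Omega_0}$. Suppose that $M^{-1}\chi_{\Omega_0}\leq p_k^0\leq M\chi_{\Omega_0}$. There are $C,c>0$, depending only on $d,\nu,G,M,T$, such that for $t\in[0,T]$:
\begin{itemize}
\item[(a)] the Hausdorff distance between $\partial\{p_k(\cdot,t)>0\}$ and $\partial\Omega_t$ is at most $C/k$;
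\item[(b)] $|W_k-W_\infty|\leq C(k^{-1}+e^{-ckt})$ everywhere;
\item[(c)] $|n_k-n_\infty|\leq C/k$ and $|p_k-p_\infty|\leq C(k^{-1}+e^{-ckt})$ wherever $\dist(x,\partial\Omega_t)>C/k$.
\end{itemize}
\end{thm}

The order $1/k$ cannot be improved for the density, the pressure, the flow or the free boundary; see Proposition \ref{prop:sharp}.

\subsubsection*{Size of the free boundary}
Elliptic estimates show only that the velocity is log-Lipschitz, which gives a flow with H\"older exponent $e^{-Ct}$. This leads to the bound $\dim_H\partial\Omega_t\leq e^{Ct}\dim_H\partial\Omega_0$ for patches \cite[Lemma 9.1 and Remark 9.2]{KT}. In fact the exponent does not decay.

\begin{thm}\label{flow}
Assume \eqref{G} and \eqref{initial}. There is $C=C(d,\nu,G,M,T)$ such that, for $2\leq k\leq\infty$, $t\leq T$ and $0<|a-b|\leq1$,
\[
\left|\log\frac{|X_k(a,t)-X_k(b,t)|}{|a-b|}\right|\leq C\sqrt{\log\frac{e}{|a-b|}}.
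\]
In particular $X_k(\cdot,t)$ preserves the Hausdorff dimension of every set. For a patch, $\dim_H\partial\Omega_t=\dim_H\partial\Omega_0$ for all $t$.
\end{thm}

\subsubsection*{Relationship to earlier work}
In \cite{KT}, $\Omega_0$ is compact and $|\partial\Omega_0|=0$. The initial pressures are bounded, uniformly positive on $\Omega_0$, and eventually zero on compact subsets of its complement. Theorem \ref{main} then applies with $O=\rr^d\setminus\partial\Omega_0$ and $\cT=\emptyset$. It gives the convergence of \cite[Theorem 1.1]{KT} for the whole sequence (the endpoint $t=0$ is discussed below).

Densities other than patches have been treated by compactness, for two species, by D\k{e}biec and Schmidtchen \cite{DS} in one dimension and by D\k{e}biec, Perthame, Schmidtchen and Vauchelet \cite{DPSV} in any dimension. These arguments give convergence of a subsequence in Lebesgue spaces. David, Jacobs and Kim \cite{DJK} treat the joint limit $k\to\infty$, $\nu\to0$. We know of no earlier uniqueness theorem for \eqref{limit}, and of no earlier rate.

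For Darcy's law, $\nu=0$, the limit was found in \cite{PQV} and described for general densities in \cite{KP,MPQ}. Rates in weak norms are proved in \cite{AKY,DDP}, and convergence of free boundaries in \cite{TZ}. Our constants depend on $\nu$, so our results do not cover that case.

\subsubsection*{The initial time and the exceptional times}
At a time in $\cT$, a set of positive measure saturates at once. For example, this happens at $t=\log2/G(0)$ if $n_\infty^0=\frac12\chi_{B_1}$. The potential $W_\infty$ then jumps at every point, so these times must be excluded. Likewise, convergence in (c) up to $t=0$ requires the stated condition on $p_k^0$, even for patches. See Remark \ref{rem:times}.

\subsection*{Main challenges and ingredients}
A Gronwall argument with a log-Lipschitz velocity turns an error $1/k$ into $k^{-\exp(-Ct)}$. The same loss appears in the theory of bounded vorticity for the Euler equations (see \cite{DrL}), where the decay of the H\"older exponent of the flow does occur \cite{BC}. We avoid it in three steps.

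\subsubsection*{A one-sided bound}
Along each trajectory, $\dot P_k$ is bounded below by a function of time whose integral is bounded uniformly in $k$. This is an estimate in the spirit of Aronson and B\'enilan \cite{AB}.

\subsubsection*{The strain along a trajectory}
Average the pressure around a moving cell at each scale between $r$ and $1$, and add up these averages. The sum lies between $0$ and $M\log(1/r)$. Because the velocity is a gradient, the time derivative of the sum controls the \emph{square} of the velocity gradient at scale $r$. This gives Theorem \ref{flow}. The scale-by-scale view of the strain is familiar from vortex patches with corners \cite{EJ}.

\subsubsection*{Stability without loss}
We estimate the difference of two flows in a H\"older norm whose exponent decreases in time. Such norms go back to Bahouri and Chemin \cite{BC}, and related commutator estimates appear in the study of time regularity of Euler trajectories \cite{Ga,Su}. Here the strain estimate makes an arbitrarily slow decrease sufficient. The result is an estimate that is linear in the error on every bounded time interval.

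\subsection*{Structure of the paper}
Section \ref{sec:prelim} sets up the equations along trajectories. Theorem \ref{flow} is proved in Section \ref{sec:flow}. Section \ref{sec:relax} shows that solutions of \eqref{model} satisfy \eqref{formula} approximately, and Section \ref{sec:stab} contains the stability estimate. Theorems \ref{main} and \ref{patch} are proved in Section \ref{sec:proof}, and optimality in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Times lie in $[0,T]$. The constants $C,c>0$ depend only on $d,\nu,G,M,q,T$, and $C_\eta$ may also depend on a parameter $\eta$. We omit the index $k\in[2,\infty]$ when only one solution is involved.

\subsection{The velocity field}
The bounded solution of $-\nu\Delta W+W=p$ is $W=K*p$. The Bessel kernel $K$ is positive, radial and has integral one. For some $\kappa>0$ and all $z\neq0$,
\begin{equation}\label{K}
K(z)\leq C(1\wedge|z|)^{-(d-7/4)_+}e^{-\kappa|z|},\qquad|D^jK(z)|\leq C|z|^{2-d-j}e^{-\kappa|z|}\quad(j=1,2,3).
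\end{equation}
If $0\leq p\leq M$, then $W$, $v=-DW$ and $\diver v=(p-W)/\nu$ are bounded by $C$. Fix a smooth radial $\phi\geq0$ with support in $B_1$ and integral one, and let $\phi_r=r^{-d}\phi(\cdot/r)$. The \emph{strain at scale $r$} is the symmetric matrix
\[
A_r=D(v*\phi_r).
\]

\begin{lem}\label{lem:ell}
Let $0\leq p\leq M$. For $x\in\rr^d$, $r,s>0$ and $|\xi|\leq r$,
\begin{gather}
\Big|A_r(x)+\int_{|x-y|>r}D^2K(x-y)p(y)\,dy\Big|\leq C,\label{A1}\\
|A_1(x)|\leq C,\qquad|A_r(x)-A_s(x)|\leq C(1+|\log(r/s)|),\label{A2}\\
|v(x+\xi)-v(x)-A_r(x)\xi|\leq Cr.\label{A3}
\end{gather}
\end{lem}
\begin{proof}
The matrix $-A_r$ is the convolution of $p$ with $DK*D\phi_r$. By \eqref{K}, this kernel is bounded by $Cr^{-d}$, and for $|z|>2r$ it differs from $D^2K(z)$ by at most $Cr|z|^{-d-1}$. This gives \eqref{A1}, and \eqref{A2} follows from \eqref{A1} and \eqref{K}.

In the integral for $v(x+\xi)-v(x)$, the region $|x-y|\leq2r$ contributes $O(r)$. Outside it, Taylor expansion of $DK$ leaves a remainder bounded by $Cr^2|x-y|^{-d-1}$, whose integral is $O(r)$. The linear term is $A_r(x)\xi+O(r)$ by \eqref{A1} and \eqref{A2}.
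\end{proof}

\subsection{Trajectories}
By Lemma \ref{lem:ell}, $v$ is log-Lipschitz in $x$, uniformly in $t$. It is also bounded, has bounded divergence, and lies in $L^\infty_tW^{1,2}_{loc}$. We use the following standard facts about such fields; see \cite[Chapter 3]{BCD} and \cite{DL}.

There is a unique flow $X$. Each $X(\cdot,t)$ is a homeomorphism with $|X(a,t)-a|\leq C$. These maps and their inverses have a modulus of continuity that depends only on $T$ and the log-Lipschitz constant. For $f\geq0$,
\[
\int f(X(a,t))J(a,t)\,da=\int f\,dx,\qquad J(a,t)=\exp\int_0^t\diver v(X(a,s),s)\,ds,
\]
and so $c\leq J\leq C$. For bounded $g$, the equation $\partial_tn+\diver(nv)=gn$ has exactly one bounded distributional solution with a given bounded datum $n^0$. It satisfies, almost everywhere,
\[
n(X(a,t),t)\,J(a,t)=n^0(a)\exp\int_0^tg(X(a,s),s)\,ds.
\]

We also need a remark on compositions. Suppose that homeomorphisms $Y_j$ of $\rr^d$ converge locally uniformly to a homeomorphism $Y$. Suppose that all these maps are within distance $C$ of the identity and have Jacobians in $[c,C]$. Then, for uniformly bounded $F_j$,
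\begin{equation}\label{comp}
F_j\to F\text{ in }L^1_{loc}\quad\Longrightarrow\quad F_j\circ Y_j^{-1}\to F\circ Y^{-1}\text{ in }L^1_{loc}.
\end{equation}
This follows by approximating $F$ by continuous functions. The same proof applies with time as an additional variable.

For a function $f$ of the starting point, define
\[
\cK_tf(a)=\int K(X(a,t)-X(b,t))f(b)J(b,t)\,db.
\]
The operator $\cK_t$ is positive and $\cK_t1=1$. If $f$ also depends on time, $\cK_tf$ means $\cK_t[f(\cdot,t)]$.

\begin{lem}\label{lem:lagr}
Every solution of \eqref{model} or \eqref{limit} with data as in \eqref{initial} has a Borel representative with the following properties. For all $(a,t)$ we have $0\leq P,w\leq M$ and $w=\cK_tP$. For every $a$ and almost every $t$,
\begin{equation}\label{XJ}
\dot X(a,t)=-\int DK(X(a,t)-X(b,t))\,(PJ)(b,t)\,db,\qquad\nu\dot J=(P-w)J.
\end{equation}
If $k=\infty$, then \eqref{formula} holds everywhere and $P\leq P_M$. If $k<\infty$, then for every $a$ we have $N(a,0)=n^0(a)$, $P=\Pi_k(N)$ and
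\begin{equation}\label{Pode}
\dot P=\lambda PQ,\qquad Q=w-h(P),\qquad\lambda=(k-1)/\nu.
\end{equation}
\end{lem}
\begin{proof}
The facts above apply to any bounded pressure. So, for almost every $a$, the function $N(a,\cdot)$ agrees almost everywhere with a Lipschitz solution of \eqref{Node} starting at $n^0(a)$.

If $k<\infty$, define $N$ for every $a$ by \eqref{Node} with $P=\Pi_k(N)$, and set $W=K*p$ for every $t$. This changes $W(\cdot,t)$ only for a null set of times, so it affects neither $X$ nor the solutions of \eqref{Node}. Let $\bar M$ be the supremum of $P$. Since $w\leq\bar M$, \eqref{Pode} gives $\bar M\leq\max\{M,H(\bar M)\}$. As $H(u)<u$ for $u>P_M$, we get $\bar M\leq M$.

Let $k=\infty$. At almost every time with $N<1$ we have $P=0$ and $\dot N=N(G(0)+w/\nu)\geq0$. At almost every time with $N=1$ we have $\dot N=0$, and hence $P=H(w)$. Thus $N$ is nondecreasing and \eqref{formula} holds almost everywhere. For each $t$ put $\Omega_t=X(\{\tau\leq t\},t)$. The map $W\mapsto K*(H(W)\chi_{\Omega_t})$ is a contraction of $L^\infty$ and preserves the bounds $0\leq W\leq P_M$. For almost every $t$ its fixed point is $W(\cdot,t)$. We use the fixed point to define $W(\cdot,t)$ for all $t$, and then define $N$ and $P$ by \eqref{formula}.
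\end{proof}

By \eqref{XJ} and the integrability of $K$ and $DK$,
\[
\int\big|\partial_t\big[K(X(a,t)-X(b,t))J(b,t)\big]\big|\,db\leq C.
\]
Hence there is a constant $C_0$ such that, for all $a,s,t$,
\begin{equation}\label{wdiff}
\big|w(a,t)-w(a,s)-\cK_t[P(\cdot,t)-P(\cdot,s)](a)\big|\leq C_0|t-s|.
\end{equation}
If $k<\infty$, it follows that $P$, $w$ and $\dot P$ are Lipschitz in time, with constants that depend on $k$ but not on $a$. For each $a$ we then have
\begin{equation}\label{wdot}
|\dot w-\cK_t\dot P|\leq C_0\quad\text{for almost every }t.
\end{equation}

\subsection{Weights}
For $0\leq\gamma<d$ let
\[
\Gamma_\gamma(z)=(1\wedge|z|)^{-\gamma}\omega(z),\qquad\text{and put}\quad\Gamma=\Gamma_{(d-3/2)_+}.
\]
Each $\Gamma_\gamma$ is integrable and radially decreasing, and $\Gamma_\gamma(z/2)\leq C\Gamma_\gamma(z)$. This gives the first two inequalities below. The third is H\"older's inequality:
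\begin{equation}\label{weights}
\omega*\omega\leq C\omega,\qquad\Gamma*\Gamma\leq C\Gamma,\qquad\Gamma_\gamma*|g|\leq C_\gamma\langle g\rangle\quad\text{if }\gamma<d-d/q.
\end{equation}
The last inequality applies to $\Gamma$, since $q>d$. If the functions $g_k$ are uniformly bounded and tend to zero locally in measure, then $\langle g_k\rangle$ and $\Gamma*g_k$ tend to zero locally uniformly.

\section{Regularity of the flow}\label{sec:flow}

We begin with the one-sided bound on the pressure.

\begin{lem}\label{lem:AB}
For $2\leq k\leq\infty$ there is a function $m(t)\geq0$ with $\int_0^Tm\leq C$ such that $t\mapsto P(a,t)+\int_0^tm$ is nondecreasing for every $a$. If $k=\infty$, then $m$ is constant.
\end{lem}
\begin{proof}
Let $k=\infty$ and $s<t$, and put $y=\sup_a(P(a,s)-P(a,t))_+$. If $P(a,s)>P(a,t)$, then $s\geq\tau(a)$, so $P=H(w)$ at both times. By \eqref{wdiff}, $\Theta y\leq y+C_0(t-s)$. Thus $m=C_0/(\nu\alpha)$ works.

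Let $k<\infty$, and take
\[
m(t)=\frac{2C_0}{\nu\alpha}+\frac{C_1\lambda}{(1+\lambda t)^2},
\]
where $C_1\geq2/(\nu\alpha)$ is an upper bound for $|PQ|$ that does not depend on $k$. Put $u=-\dot P-m$ and $y(t)=\sup_au(a,t)_+$. Then $y$ is continuous and $y(0)=0$. By \eqref{wdot}, $-\dot w\leq m+y+C_0$.

Where $u>0$ we have $P>0$, and differentiating \eqref{Pode} gives
\[
\ddot P=\frac{\dot P^2}{P}+\lambda P\big(\dot w-h'(P)\dot P\big).
\]
So, at almost every time with $u>0$,
\begin{align*}
\dot u&\leq-\frac{m^2}{P}+\lambda P(m+y+C_0-\Theta m)-\dot m\\
&\leq-\frac{m^2}{P}-\frac{\nu\alpha}{2}\lambda Pm-\dot m+\lambda My
\leq-\sqrt{2\nu\alpha\lambda}\,m^{3/2}-\dot m+\lambda My.
\end{align*}
By the choice of $C_1$,
\[
\sqrt{2\nu\alpha\lambda}\,m^{3/2}\geq\frac{2C_1\lambda^2}{(1+\lambda t)^3}=-\dot m.
\]
Hence $y(t)\leq\lambda M\int_0^ty$, and so $y\equiv0$.
\end{proof}

Lemma \ref{lem:ell} gives $|A_r|\leq C\log(e/r)$ for $r\leq 1$. The next proposition gives the same bound for the time integral of $|A_r|^2$.

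\begin{prop}\label{prop:strain}
For $2\leq k\leq\infty$, $a\in\rr^d$ and $0<r\leq1$,
\[
\int_0^T|A_r(X(a,t),t)|^2\,dt\leq C\log(e/r).
\]
\end{prop}
\begin{proof}
Let $\ell=\log(e/r)$ and $\psi=\int_r^1\phi_s\,\frac{ds}{s}$. The function $\psi$ is smooth, nonnegative and compactly supported, and $\int\psi\leq\ell$.

\textbf{Step one.} Put $F(b,t)=J(b,t)\psi(X(b,t)-X(a,t))$. This is nonnegative and Lipschitz in $t$. By Lemma \ref{lem:AB},
\[
(PF)(b,T)-(PF)(b,0)\geq\int_0^T(P\dot F-mF)(b,t)\,dt.
\]
We integrate in $b$, using $\int F\,db\leq\ell$, $P\leq M$ and $|\dot J|\leq CJ$. This gives
\begin{equation}\label{Ibound}
\int_0^TI(t)\,dt\leq C\ell,\qquad I(t)=\int p(x,t)\big[v(x,t)-v(X(a,t),t)\big]\cdot D\psi(x-X(a,t))\,dx.
\end{equation}

\textbf{Step two.} Fix $t$ and translate so that $X(a,t)=0$. Write $\tilde v=v-v(0)$ and $A_s=A_s(0)$. We have $p=W+\nu\diver v$. The contribution of $W$ to $I$ is
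\[
-\int\psi\,(DW\cdot\tilde v+W\diver v)=O(\ell).
\]
By \eqref{A3}, $\tilde v(x)=A_sx+O(s)$ on the support of $\phi_s$. Since $\int|D\phi_s|\leq C/s$, we obtain
\begin{equation}\label{Iexp}
I=\nu\int_r^1A_s:R_s\,\frac{ds}{s}+O(\ell),\qquad R_s=\int(\diver v)\,x\otimes D\phi_s\,dx.
\end{equation}

As $\phi_s$ is radial, $x\phi_s=D\Phi_s$ for a smooth compactly supported function $\Phi_s$. Then $s\partial_s\phi_s=-\diver(x\phi_s)=-\Delta\Phi_s$. Differentiating $A_s=-\int WD^2\phi_s$ in $s$, we find
\[
s\partial_sA_s=\int\Delta W\,D^2\Phi_s=-\int(\diver v)(\phi_s\,Id+x\otimes D\phi_s)=-(\tr A_s)Id-R_s.
\]
Therefore
\[
A_s:R_s=-\tfrac12s\partial_s|A_s|^2-(\tr A_s)^2.
\]
Both $\tr A_s=\int\phi_s\diver v$ and $A_1$ are bounded. So \eqref{Iexp} becomes $I=\frac\nu2|A_r|^2+O(\ell)$, and \eqref{Ibound} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Let $r=|a-b|$, $y(t)=|X(a,t)-X(b,t)|$ and $u=|\log(y/r)|$. By \eqref{A3} and \eqref{A2},
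\[
\dot u\leq|A_y(X(a,t),t)|+C\leq|A_r(X(a,t),t)|+C(1+u).
\]
Since $u(0)=0$, Gronwall's inequality, the Cauchy--Schwarz inequality and Proposition \ref{prop:strain} give $u\leq C\sqrt{\log(e/r)}$. In particular, for each $\eta>0$,
\begin{equation}\label{holder}
C_\eta^{-1}|a-b|^{1+\eta}\leq|X(a,t)-X(b,t)|\leq C_\eta|a-b|^{1-\eta}\quad\text{if }|a-b|\leq1.
\end{equation}
Thus $X(\cdot,t)$ and its inverse are locally H\"older continuous with every exponent below one, and they preserve Hausdorff dimension. For a patch, $\tau=0$ on $\Omega_0$ and $\tau=\infty$ elsewhere, so $\partial\Omega_t=X(\partial\Omega_0,t)$.
\end{proof}

We can now bound the moving kernels by fixed ones. Let $z=X(a,t)-X(b,t)$. We have $\big||z|-|a-b|\big|\leq C$, and $|z|\geq c$ if $|a-b|\geq1$. Together with \eqref{holder}, this gives
\begin{equation}\label{dom}
(1\wedge|z|)^{-\gamma}e^{-\kappa|z|}\leq C_{\gamma,\gamma'}\Gamma_{\gamma'}(a-b)\quad\text{if }0\leq\gamma<\gamma'<d\text{ or }\gamma=\gamma'=0.
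\end{equation}
For $d\geq2$, take $\gamma=d-7/4$ and $\gamma<\gamma'<d-3/2$. For $d=1$, take $\gamma=\gamma'=0$. By \eqref{K} we obtain, for every $\eta>0$,
\begin{equation}\label{Kdom}
K(z)J(b,t)\leq\eta\,\Gamma(a-b)+C_\eta\,\omega(a-b).
\end{equation}

\section{Relaxation of the pressure}\label{sec:relax}

The following lemma uses the gap between $h'\geq\Theta$ and $\int K=1$ to absorb nonlocal terms. Let $\Theta_1=1+\nu\alpha/2$.

\begin{lem}\label{lem:absorb}
Let $f(a,s)$ and $g(a)$ be nonnegative bounded Borel functions, and let $t\leq T$. Suppose that
\[
\Theta_1\int_0^{t'}f\,ds\leq\int_0^{t'}\cK_sf\,ds+g\quad\text{on }\rr^d,\text{ for all }t'\leq t.
\]
Then $\int_0^t\cK_sf\,ds\leq C\,\Gamma*g$. Similarly, if $f=f(a)$ satisfies $\Theta_1f\leq\cK_tf+g$ for one $t$, then $\cK_tf\leq C\,\Gamma*g$.
\end{lem}
\begin{proof}
Fix $a_0\in\rr^d$ and let $\tilde\omega(x)=\omega(\eta_0(x-a_0))$. We have $\tilde\omega(x-z)\leq(1+\eta_0|z|)^{d+1}\tilde\omega(x)$. So we can fix $\eta_0>0$, independent of $a_0$, such that $K*\tilde\omega\leq\Theta_2\tilde\omega$ with $\Theta_2=(1+\Theta_1)/2$. For $C_2$ large, the weight
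\[
\zeta(a,s)=e^{-C_2s}J(a,s)\tilde\omega(X(a,s))
\]
is nonincreasing in $s$. It is comparable to $\omega(a-a_0)$.

Integration by parts in time and the hypothesis give
\[
\int_0^t\zeta\,(\Theta_1f-\cK_sf)\,ds\leq\zeta(\cdot,0)g.
\]
By a change of variables, $\int\zeta\,\cK_sf\,da\leq\Theta_2\int\zeta f\,da$. Integrating the previous line in $a$, we find that $F=\int_0^tf\,ds$ satisfies $\omega*F\leq C\omega*g$ at $a_0$, and hence everywhere.

Now \eqref{Kdom} and $\omega\leq\Gamma$ give
\[
\int_0^t\cK_sf\,ds\leq\eta\,\Gamma*F+C_\eta\Gamma*g.
\]
Since $F\leq g+\int_0^t\cK_sf\,ds$, \eqref{weights} yields $\Gamma*F\leq C\eta\,\Gamma*F+C_\eta\Gamma*g$. Taking $\eta$ small gives $\Gamma*F\leq C\Gamma*g$, and the first claim follows. The second is proved in the same way, without the time integrals.
\end{proof}

For any solution, define
\[
\hat P=H(w)\chi_{\{t\geq\tau\}},
\]
using its own potential $w$ and saturation time $\tau$. If $k=\infty$, then $P=\hat P$. For finite $k$ we have the following estimate. Its second step is a pointwise, time-weighted form of the estimate on $Q$ in \cite[Lemma 2.1]{PV}.

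\begin{prop}\label{prop:relax}
Let $k<\infty$. There is $\sigma\geq ck$ such that, with $g_t(a)=e^{-\sigma|t-\tau(a)|}$,
\[
|N-\min\{1,\rho\}|\leq\frac Ck,\qquad|P-\hat P|(\cdot,t)\leq C\Big(\frac1k+g_t+\Gamma*g_t\Big).
\]
In particular, $\int_0^T|P-\hat P|(a,t)\,dt\leq C/k$ for every $a$.
\end{prop}
\begin{proof}
If $n^0(a)=0$, then $N$, $\rho$, $P$ and $\hat P$ vanish along the trajectory of $a$. In the computations along a single trajectory we may therefore assume $n^0(a)>0$.

\textbf{Step one.} Let $\bar P=\Pi_k(\rho)$. Then
\[
\partial_t\bar P=\lambda\bar P(w-h(0))\geq\lambda\nu G(0)\bar P,
\]
and so
\[
0\leq\partial_t\Big(\frac{\bar P}{P}\Big)=\lambda\frac{\bar P}{P}\big(h(P)-h(0)\big)\leq C\lambda\bar P\leq C\partial_t\bar P.
\]
It follows that $1\leq\bar P/P\leq1+C\bar P$. We have $\bar P\geq1$ for $t\geq\tau$. If $\tau>0$, then $\bar P\leq2$ at time $\tau$. Hence, for some $c_0>0$,
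\begin{equation}\label{phases}
P\leq\bar P\leq2e^{-\lambda\nu G(0)(\tau-t)}\quad\text{for }t<\tau,\qquad c_0\leq P\leq M\quad\text{for }t\geq\tau.
\end{equation}
For $t<\tau$ we get $1\leq\rho/N\leq C^{1/(k-1)}$. For $t\geq\tau$ we get $|N-1|\leq C/k$. This proves the density estimate, and also the pressure estimate for $t<\tau$.

\textbf{Step two.} Take $\sigma=\lambda\min\{\nu G(0),c_0\nu\alpha/2\}$. Fix $t$, and put $f(a,s)=e^{\sigma(s-t)}|\dot P(a,s)|$ for $s\leq t$. By \eqref{phases} and $|\dot P|\leq C\lambda P$,
\begin{equation}\label{early}
\int_0^{t\wedge\tau}f\,ds\leq C\lambda\int_0^{t\wedge\tau}e^{-\sigma(t+\tau-2s)}ds\leq Cg_t.
\end{equation}
Since $Q$ and $\dot P$ have the same sign, \eqref{wdot} gives
\begin{equation}\label{Qineq}
\partial_s|Q|+\Theta|\dot P|\leq\cK_s|\dot P|+C_0.
\end{equation}
For $s\geq\tau$ we have $\sigma|Q|\leq\frac{\nu\alpha}{2}|\dot P|$, by \eqref{phases}. Multiplying \eqref{Qineq} by $e^{\sigma(s-t)}$ and integrating, we find for $\tau\leq t'\leq t$,
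\begin{equation}\label{late}
e^{\sigma(t'-t)}|Q(a,t')|+\Theta_1\int_\tau^{t'}f\,ds\leq\int_\tau^{t'}\cK_sf\,ds+Cg_t+\frac Ck.
\end{equation}

By \eqref{early} and \eqref{late}, Lemma \ref{lem:absorb} applies with $g=C(g_t+1/k)$. Thus $\int_0^t\cK_sf\,ds\leq C(\Gamma*g_t+1/k)$. If $t\geq\tau$, we insert this in \eqref{late} with $t'=t$ and use $|P-H(w)|\leq|Q|$. This proves the pressure estimate. The last claim follows from $\int_0^Tg_t\,dt\leq2/\sigma$.
\end{proof}

\section{Stability}\label{sec:stab}

In this section the indices $1,2$ refer to two solutions with exponents $k_1,k_2\in[2,\infty]$ and data as in \eqref{initial}. Let
\[
\ep=\frac1{k_1}+\frac1{k_2}+\langle n_2^0-n_1^0\rangle,\qquad\bep=\ep+|n_2^0-n_1^0|.
\]
By \eqref{weights} and $(d+1)/q\leq2$,
\begin{equation}\label{eps}
\ep(b)\leq(1+|a-b|)^2\ep(a),\qquad\Gamma_\gamma*\bep\leq C_\gamma\ep\quad\text{if }\gamma<d-d/q.
\end{equation}

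\begin{thm}\label{thm:stab}
For every $a\in\rr^d$ and $t\leq T$,
\begin{gather*}
|X_2-X_1|+\int_0^T|w_2-w_1|\,ds\leq C\ep,\\
|N_2-N_1|+|J_2-J_1|+|\tau_2\wedge T-\tau_1\wedge T|+\int_0^T|P_2-P_1|\,ds\leq C\bep.
\end{gather*}
Moreover, if $\cK^1_t$ is the operator of the first solution, then
\begin{equation}\label{wfinal}
|w_2-w_1|\leq\cK_t^1|P_2-P_1|+C\ep.
\end{equation}
\end{thm}

We prepare the proof with two lemmas. In the first, it is important that the last term has coefficient one.

\begin{lem}\label{lem:contr}
For every $a$ and $t\leq T$,
\[
\Theta\int_0^t|\hat P_2-\hat P_1|\,ds\leq C|n_2^0-n_1^0|+\int_0^t|w_2-w_1|\,ds.
\]
\end{lem}
\begin{proof}
We may assume $\tau_1\leq\tau_2$ and $\tau_1<t$. Let $t^*=t\wedge\tau_2$. The left side is at most
\[
\int_0^t|h(\hat P_2)-h(\hat P_1)|\,ds=\int_{\tau_1}^{t^*}(w_1+\nu G(0))\,ds+\int_{t^*}^t|w_2-w_1|\,ds.
\]
Suppose $t^*>\tau_1$, since otherwise we are done. Then $\rho_2(t^*)\leq1\leq\rho_1(\tau_1)$, so the first integral on the right is at most $\nu\log\rho_1(t^*)$. Write $\rho_i(t^*)=n_i^0e^{I_i}$, with $I_i$ the integral in \eqref{rho}. Then
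\[
\log\rho_1(t^*)=\log(n_1^0e^{I_2})+I_1-I_2\leq\log\big(1+|n_2^0-n_1^0|e^{I_2}\big)+\frac1\nu\int_0^{t^*}|w_2-w_1|\,ds.
\]
Since $I_2\leq C$, the lemma follows.
\end{proof}

The second lemma concerns a fixed time, which we omit from the notation. Put
\[
\delta=X_2-X_1,\qquad\mu_i=P_iJ_i,\qquad z_i=X_i(a)-X_i(b),\qquad r(a,b)=\min\{|z_1|,|z_2|\}.
\]
By \eqref{XJ}, $\dot\delta=-U-V$, where
\[
U(a)=\int\big[DK(z_2)-DK(z_1)\big]\mu_1(b)\,db,\qquad V(a)=\int DK(z_2)(\mu_2-\mu_1)(b)\,db.
\]

We will use two elementary facts. First, for any $f\geq0$ we have $f(r(a,b))\leq f(|z_1|)+f(|z_2|)$. Hence
\begin{equation}\label{radial}
\int f(r(a,b))\,db\leq C\int f(|z|)\,dz.
\end{equation}
Second, let $r=\min\{|z|,|z'|\}>0$, and suppose that $|g(y)|/|y|+|Dg(y)|\leq L$ for $|y|\geq r$. Then
\begin{equation}\label{mvt}
|g(z)-g(z')|\leq CL|z-z'|.
\end{equation}
To see this, join $z$ to $z'$ outside $B_r$ by a path of length at most $C|z-z'|$. This is possible unless $d=1$ and the signs differ. In that case $|z|+|z'|=|z-z'|$, and the bound on $|g|$ suffices.

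For a pair of points with $0<|a-a'|\leq1$, we write
\begin{equation}\label{pair}
\xi_i=X_i(a)-X_i(a'),\quad\xi=\xi_2-\xi_1,\quad r_0=r(a,a'),\quad\Lambda=1+\sum_{i=1,2}\big|A^i_{|\xi_i|}(X_i(a))\big|,
\end{equation}
where $A^i$ is the strain of the $i$-th solution. Note that $\xi=\delta(a)-\delta(a')$.

\begin{lem}\label{lem:comm}
Let $0<\beta\leq1/2$, and suppose that for all $a\neq b$,
\begin{equation}\label{hyp}
|\delta(a)-\delta(b)|\leq L\,\ep(a)\,r(a,b)^\beta(1+r(a,b))^2.
\end{equation}
Then $|U|\leq C\beta^{-1}L\ep$. If $0<|a-a'|\leq1$ and $|\xi|\leq r_0$, then
\[
|U(a)-U(a')|\leq C\Lambda|\xi|+C\beta^{-1}L\,\ep(a)\,r_0^\beta.
\]
\end{lem}
\begin{proof}
We have $z_2-z_1=\delta(a)-\delta(b)$. So \eqref{K}, \eqref{mvt} and \eqref{hyp} give
\begin{equation}\label{near}
|DK(z_2)-DK(z_1)|\leq CL\ep(a)\,r(a,b)^{\beta-d}e^{-\kappa r(a,b)/2}.
\end{equation}
With \eqref{radial}, this proves the first claim.

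For the second, note that $r_0\leq|\xi_i|\leq2r_0$ and $\ep(a')\leq4\ep(a)$. Let $\mathcal N=\{b:r(a,b)\leq8r_0\}$. On $\mathcal N$ we have $r(a',b)\leq10r_0$. By \eqref{near} and \eqref{radial}, the set $\mathcal N$ contributes at most $C\beta^{-1}L\ep(a)r_0^\beta$ to each of $U(a)$ and $U(a')$.

Outside $\mathcal N$, put $g(z)=DK(z)-DK(z-\xi_2)$. The integrand of $U(a)-U(a')$ is $\mu_1(b)$ times
\[
\big[g(z_2)-g(z_1)\big]+\big[DK(z_1-\xi_1)-DK(z_1-\xi_2)\big].
\]
For $|z|\geq8r_0$ we have $|g(z)|/|z|+|Dg(z)|\leq Cr_0|z|^{-d-1}e^{-\kappa|z|/2}$. By \eqref{mvt}, \eqref{hyp} and \eqref{radial}, the first bracket contributes at most
\[
CL\ep(a)\,r_0\int_{|z|>8r_0}|z|^{\beta-d-1}dz\leq CL\ep(a)r_0^\beta.
\]

The second bracket equals $D^2K(z_1)\xi+O(r_0|\xi||z_1|^{-d-1})$, and the remainder contributes $O(|\xi|)$. The set $\{|z_1|>8r_0\}$ consists of $\mathcal N^c$ and a subset of $\mathcal N$, and $|\mathcal N|\leq Cr_0^d$. Hence
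\[
\int_{\mathcal N^c}D^2K(z_1)\mu_1(b)\,db=\int_{|X_1(a)-y|>8r_0}D^2K(X_1(a)-y)p_1(y)\,dy+O(1).
\]
By \eqref{A1} and \eqref{A2}, this matrix is bounded by $C\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We may assume $\inf\ep>0$. Indeed, if $k_1=k_2=\infty$, we add a positive constant to $\ep$ and $\bep$, which preserves \eqref{eps}, and let it tend to zero at the end. Set
\[
\beta_0=\frac12\Big(1-\frac dq\Big),\qquad\beta(t)=\beta_0\Big(1-\frac{t}{2T}\Big).
\]
Let $\cD(t)$ be the least constant such that, for all $s\leq t$, all $a$, and $0<|a-a'|\leq1$,
\[
|\delta(a,s)|\leq\cD(t)\ep(a),\qquad|\delta(a,s)-\delta(a',s)|\leq\cD(t)\ep(a)\,r(a,a',s)^{\beta(s)}.
\]
It is finite by \eqref{holder}. If $|a-b|>1$, then $r(a,b)\geq c$ and $|a-b|\leq r(a,b)+C$. So, by \eqref{eps}, hypothesis \eqref{hyp} holds at time $t$ with $\beta=\beta(t)$ and $L=C\cD(t)$. Define also
\[
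\cE(t)=\sup_a\frac1{\bep(a)}\int_0^t\big(|P_2-P_1|+|w_2-w_1|\big)(a,s)\,ds,\qquad Z(t)=1+\int_0^t(\cD+\cE)\,ds.
\]
By \eqref{XJ},
\begin{equation}\label{mu}
|J_2-J_1|(\cdot,t)+\int_0^t|\mu_2-\mu_1|\,ds\leq C\cE(t)\bep.
\end{equation}
We will show that $\cD+\cE\leq CZ$.

\textbf{Step one: the pressure.} We write
\[
w_2-w_1=\cK_t^1(P_2-P_1)+\int K(z_1)P_2(J_2-J_1)\,db+\int\big[K(z_2)-K(z_1)\big]\mu_2\,db.
\]
By \eqref{Kdom}, \eqref{mu} and \eqref{eps}, the second term is at most $C\cE\ep$ in absolute value. Since $K$ is radial, $|K(z_2)-K(z_1)|\leq C|z_2-z_1|r^{1-d}e^{-\kappa r}$ with $r=r(a,b)$. So the third term is at most $C\cD\ep$, by \eqref{hyp} and \eqref{radial}. Thus
\begin{equation}\label{wstep}
|w_2-w_1|\leq\cK_t^1|P_2-P_1|+C(\cD+\cE)(t)\,\ep.
\end{equation}

Together with Lemma \ref{lem:contr} and Proposition \ref{prop:relax}, this gives for $t'\leq t$,
\[
\Theta\int_0^{t'}|P_2-P_1|\,ds\leq\int_0^{t'}\cK_s^1|P_2-P_1|\,ds+CZ(t)\bep.
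\]
By Lemma \ref{lem:absorb} and \eqref{eps}, the integral on the right is at most $CZ(t)\ep$. Therefore
\begin{equation}\label{Ebound}
\int_0^t|w_2-w_1|\,ds\leq CZ(t)\ep,\qquad\cE(t)\leq CZ(t).
\end{equation}

\textbf{Step two: the size of $\delta$.} Let $\gamma=d-1+\frac32\beta_0$, so that $\gamma<d-d/q$, and put $S=\Gamma_\gamma*|\mu_2-\mu_1|$. By \eqref{mu}, \eqref{eps} and \eqref{Ebound},
\begin{equation}\label{S}
\int_0^tS(a,s)\,ds\leq CZ(t)\ep(a).
\end{equation}
We have $|V|\leq CS$ by \eqref{K} and \eqref{dom}, and $|U|\leq C\cD\ep$ by Lemma \ref{lem:comm}. Since $\delta(\cdot,0)=0$, we get $|\delta(a,t)|\leq CZ(t)\ep(a)$.

\textbf{Step three: the increments of $\delta$.} Fix $0<|a-a'|\leq1$, use the notation \eqref{pair}, and let $\ell=\log(e/|a-a'|)$. By Theorem \ref{flow}, $\big|\log(|\xi_i|/|a-a'|)\big|\leq C\sqrt\ell$. With \eqref{A2} and Proposition \ref{prop:strain}, this gives
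\begin{equation}\label{Lambda}
\int_0^T\Lambda^2\,dt\leq C\ell,\qquad\log r_0\leq C-\frac\ell2.
\end{equation}
By \eqref{A3} we have $|\dot\xi_i|\leq C\Lambda|\xi_i|$, and hence $|\dot r_0|\leq C\Lambda r_0$. We claim that
\begin{equation}\label{xidot}
|\dot\xi|\leq C\Lambda|\xi|+Cr_0^{\beta(t)}\big(\cD(t)\ep(a)+S(a,t)+S(a',t)\big).
\end{equation}

If $|\xi|>r_0$, then $|\xi_i|\leq2|\xi|$, and the first term alone suffices. If $|\xi|\leq r_0$, then Lemma \ref{lem:comm} bounds $U(a)-U(a')$. For $V$, interpolation between \eqref{K} and \eqref{mvt} gives
\[
|DK(z)-DK(z')|\leq C|z-z'|^{\beta_0}\big(|z|^{1-d-\beta_0}e^{-\kappa|z|}+|z'|^{1-d-\beta_0}e^{-\kappa|z'|}\big).
\]
So $|V(a)-V(a')|\leq C|\xi_2|^{\beta_0}(S(a)+S(a'))$ by \eqref{dom}. As $|\xi_2|\leq2r_0\leq C$ and $\beta(t)\leq\beta_0$, this proves \eqref{xidot}.

The function $Y=|\xi|r_0^{-\beta(t)}$ is Lipschitz in time and $Y(0)=0$. By \eqref{xidot},
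\[
\dot Y\leq\Big(C\Lambda+\frac{\beta_0}{2T}\log r_0\Big)Y+C\big(\cD\ep(a)+S(a,t)+S(a',t)\big).
\]
By \eqref{Lambda}, $\Lambda\geq1$ and Young's inequality, the coefficient of $Y$ is at most
\[
C\Lambda-\frac{\beta_0}{4T}\ell\leq C\frac{\Lambda^2}{\ell}.
\]
By \eqref{Lambda} again, the time integral of the right side is bounded independently of $a$ and $a'$. Gronwall's inequality and \eqref{S} now give $Y(t)\leq CZ(t)\ep(a)$.

\textbf{Step four: conclusion.} Steps two and three show that $\cD\leq CZ$. With \eqref{Ebound} we get $\dot Z\leq CZ$, so $Z$, $\cD$ and $\cE$ are bounded by $C$. This gives the estimates for $X$, $w$, $P$ and $J$, and \eqref{wstep} becomes \eqref{wfinal}.

By \eqref{rho}, $|\rho_2-\rho_1|\leq C\bep$. So the estimate for $N$ follows from Proposition \ref{prop:relax} and \eqref{formula}. Finally,
\[
H(0)\,|\tau_2\wedge T-\tau_1\wedge T|\leq\int_0^T|\hat P_2-\hat P_1|\,ds\leq C\bep
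\]
by Lemma \ref{lem:contr}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of parts (a) and (b) of Theorem \ref{main}]
Take solutions of \eqref{model} with $n_k^0=n_\infty^0$. By Theorem \ref{thm:stab}, for each $T$ the functions $X_k$, $J_k$ and $N_k$ converge uniformly on $\rr^d\times[0,T]$, and the $P_k$ converge in $L^1_{loc}$. The inverse flows are equicontinuous, so the limit of $X_k(\cdot,t)$ is a homeomorphism. Its Jacobian is $\lim J_k$.

By \eqref{comp}, $n_k$ and $p_k$ converge in $L^1_{loc}$. They are uniformly bounded, so $W_k$ and $DW_k$ also converge in $L^1_{loc}$. Moreover $n_k\leq M^{1/(k-1)}$ and $|p_k(1-n_k)|\leq C/k$. Hence the limit solves \eqref{limit}.

Uniqueness is Theorem \ref{thm:stab} with $k_1=k_2=\infty$, and \eqref{formula} is part of Lemma \ref{lem:lagr}. Part (b) is Theorem \ref{thm:stab} with $k_1=\infty$ and $k_2=k$.
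\end{proof}

The remaining statements follow from an estimate that is pointwise in time.

\begin{prop}\label{prop:point}
Let $L_{k,t}(a)=\exp\big(-c|t-\tau_\infty(a)|/\bep_k(a)\big)$, with $c$ small enough. For every $a$ and $t\leq T$,
\[
|w_k-w_\infty|\leq C(\ep_k+\Gamma*L_{k,t}),\qquad|P_k-P_\infty|\leq C(\bep_k+L_{k,t}+\Gamma*L_{k,t}).
\]
\end{prop}
\begin{proof}
Let $u=1\wedge|t-\tau_\infty|$, and apply Theorem \ref{main}(b) on $[0,T+1]$. We find $|t-\tau_k|\geq u-C\bep_k$. We also find $u\leq C\bep_k$ if $t$ lies between $\tau_k$ and $\tau_\infty$. The rate $\sigma$ in Proposition \ref{prop:relax} satisfies $\sigma\geq ck\geq c/\bep_k$. Therefore
\[
e^{-\sigma|t-\tau_k|}+|\chi_{\{t\geq\tau_k\}}-\chi_{\{t\geq\tau_\infty\}}|\leq Ce^{-cu/\bep_k}\leq C(L_{k,t}+\bep_k).
\]
By Proposition \ref{prop:relax} and \eqref{eps}, the function $f=|P_k-P_\infty|(\cdot,t)$ thus satisfies
\[
\Theta f\leq|w_k-w_\infty|+C(\bep_k+L_{k,t}+\Gamma*L_{k,t}).
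\]
By \eqref{wfinal}, $|w_k-w_\infty|\leq\cK_tf+C\ep_k$, where $\cK_t$ belongs to the limit solution. The second part of Lemma \ref{lem:absorb}, with \eqref{weights} and \eqref{eps}, gives $\cK_tf\leq C(\ep_k+\Gamma*L_{k,t})$. Both claims follow.
\end{proof}

\begin{proof}[Proof of part (c) of Theorem \ref{main}]
By compactness it suffices to consider, along an arbitrary subsequence, times $t_k\to t_0\notin\cT$. Here $t_0=0$ is allowed only if $p_k^0\to p_\infty(\cdot,0)$. We claim that
\begin{equation}\label{claim}
P_\infty(\cdot,t_k)\to P_\infty(\cdot,t_0)\quad\text{and}\quad P_k(\cdot,t_k)\to P_\infty(\cdot,t_0)\quad\text{in }L^1_{loc}.
\end{equation}
Given this, \eqref{comp} and boundedness show that $(p_k-p_\infty)(\cdot,t_k)\to0$ in $L^r_{loc}$ for every $r<\infty$. The same then holds for its convolution with $K$. The interior estimate \cite[Theorem 9.11]{GT},
\[
\|u\|_{W^{2,r}(B_R)}\leq C_{r,R}\big(\|-\nu\Delta u+u\|_{L^r(B_{2R})}+\|u\|_{L^r(B_{2R})}\big),\qquad1<r<\infty,
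\]
applied to $u=(W_k-W_\infty)(\cdot,t_k)$, gives (c).

For the first limit in \eqref{claim}, let $f=|P_\infty(\cdot,t_k)-P_\infty(\cdot,t_0)|$. By \eqref{formula} and \eqref{wdiff},
\[
\Theta f\leq\cK_{t_0}f+C_0|t_k-t_0|+C|\chi_{\{\tau_\infty\leq t_k\}}-\chi_{\{\tau_\infty\leq t_0\}}|.
\]
The last term tends to zero almost everywhere, also when $t_0=0$. So $f\to0$ in $L^1_{loc}$ by Lemma \ref{lem:absorb}.

For the second limit, suppose first that $t_0>0$. Then $\tau_\infty\neq t_0$ almost everywhere, and $\bep_k\to0$ locally in measure. Hence
\begin{equation}\label{layer}
L_{k,t_k}\to0\text{ locally in measure},\qquad\Gamma*L_{k,t_k}\to0\text{ locally uniformly}.
\end{equation}
The second limit now follows from the first and Proposition \ref{prop:point}.

Suppose $t_0=0$. By \eqref{Qineq}, Lemma \ref{lem:absorb} applies on $[0,t_k]$ to $f=|\dot P_k|$ and
\[
g_k=\min\Big\{C_0t_k+|Q_k(\cdot,0)|,\ \Theta\int_0^{t_k}|\dot P_k|\,ds\Big\}.
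\]
The $g_k$ are uniformly bounded. On $\{n_\infty^0=1\}$, the function $Q_k(\cdot,0)=K*p_k^0-h(p_k^0)$ tends to zero locally in measure, because $p_\infty=H(W_\infty)$ there at time zero. On $\{n_\infty^0<1\}$, we have $g_k\leq Ck\,(n_k^0e^{Ct_k})^{k-1}$, which also tends to zero locally in measure. Therefore
\[
|P_k(\cdot,t_k)-p_k^0|\leq g_k+C\Gamma*g_k\to0\quad\text{in }L^1_{loc},
\]
and \eqref{claim} is proved.
\end{proof}

\begin{proof}[Proof of part (d) of Theorem \ref{main}]
Again we argue along sequences. Let $(x_k,t_k)\to(x_0,t_0)\in\cO$, and write
\[
x_k=X_k(a_k,t_k)=X_\infty(b_k,t_k),\qquad x_0=X_\infty(a_0,t_0).
\]
By part (b), both $a_k$ and $b_k$ tend to $a_0\in O$. Hence $\bep_k(a_k)\to0$. The function $\rho_\infty$ is continuous on $O\times[0,\infty)$, and so is $N_\infty$. Thus
\[
|n_k-n_\infty|(x_k,t_k)\leq C\bep_k(a_k)+|N_\infty(a_k,t_k)-N_\infty(b_k,t_k)|\to0.
\]

Now suppose also that $t_0\notin\cT$ and $(x_0,t_0)\notin\partial\{p_\infty>0\}$. Since $\rho_\infty$ is strictly increasing in time where it is positive, $\rho_\infty(a_0,t_0)\neq1$. By continuity, $\rho_\infty-1$ has a fixed sign near $(a_0,t_0)$. So $|t_k-\tau_\infty(a_k)|$ stays away from zero, and $L_{k,t_k}(a_k)\to0$. By Proposition \ref{prop:point} and \eqref{layer}, $(P_k-P_\infty)(a_k,t_k)\to0$.

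Near $(a_0,t_0)$, either $P_\infty\equiv0$ or $P_\infty\equiv H(w_\infty)$. Since $w_\infty$ is continuous in $a$, uniformly in $t$, we have $P_\infty(a_k,t_k)-P_\infty(b_k,t_k)\to0$. Hence $(p_k-p_\infty)(x_k,t_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patch}]
Take $q=d+1$. The hypothesis gives $\bep_k\leq C/k$. Since $\tau_\infty$ takes only the values $0$ and $\infty$, we have $L_{k,t}\leq e^{-ckt}$. By \eqref{Pode} and \eqref{formula}, $\{p_k(\cdot,t)>0\}=X_k(\Omega_0,t)$ for $2\leq k\leq\infty$. The flows are homeomorphisms and $|X_k-X_\infty|\leq C/k$, which proves (a).

Given $x=X_k(a,t)$, let $y=X_\infty(a,t)$, so that $|x-y|\leq C/k$. Theorem \ref{main}(b) and Proposition \ref{prop:point} give the stated bounds with the limit functions evaluated at $y$. Since $W_\infty$ is Lipschitz in space, (b) follows. If $\dist(x,\partial\Omega_t)>|x-y|$, then $x$ and $y$ are both in $\Omega_t$ or both outside it. As $n_\infty=\chi_{\Omega_t}$ and $p_\infty=H(W_\infty)\chi_{\Omega_t}$, (c) follows.
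\end{proof}

\section{Optimality}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
Assume \eqref{G} and \eqref{initial}.
\begin{enumerate}
\item Let $n_\infty^0\in L^1$, $n_k^0\to n_\infty^0$ in $L^1_{loc}$ and $t\in(0,\infty)\setminus\cT$. On $\{\tau_\infty\leq t\}$, the functions $k(N_k-N_\infty)(\cdot,t)$ converge locally in measure to $\log P_\infty(\cdot,t)$, which is nonzero almost everywhere on this set.
\item If $0<\tau_\infty(a)<T$, then $\int_0^T|P_k-P_\infty|(a,t)\,dt\geq c/k$ for all large $k$.
\item For $\Omega_0=B_1$ there are data as in Theorem \ref{patch} with the following property. For each $t\in(0,T]$ and all large $k$, the sets $\partial\{p_k(\cdot,t)>0\}$ and $\partial\Omega_t$ are at distance at least $1/k$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) On this set $N_\infty=1$ and $P_\infty\geq H(0)$, while $N_k=(\frac{k-1}{k}P_k)^{1/(k-1)}$. So the limit follows from \eqref{claim}.

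Since $\{\tau_\infty\leq t\}\subset\{n_\infty^0\geq c\}$, the set $\Omega_t$ has finite measure. Hence $W_\infty<P_M$ and $p_\infty<P_M$. It follows that $\Delta W_\infty=-G(p_\infty)<0$ almost everywhere in $\Omega_t$. But $\Delta W_\infty=0$ almost everywhere on the level set $\{W_\infty=h(1)\}$. So $p_\infty\neq1$ almost everywhere in $\Omega_t$.

(2) The function $P_\infty(a,\cdot)$ vanishes before $\tau_\infty(a)$ and is at least $H(0)$ afterwards. Since $|\dot P_k|\leq Ck$, we have $|P_k-P_\infty|\geq H(0)/4$ on an interval of length $c/k$ on one side of $\tau_\infty(a)$.

(3) By uniqueness the limit solution is radial, so $\Omega_t=B_{R(t)}$ with $R\leq C$. Thus $W_\infty\leq P_M-c$, and $G(p_\infty)\geq c$. On $B_1$ we have $\dot J_\infty=G(P_\infty)J_\infty$. Hence $\frac{d}{dt}|\Omega_t|\geq c$ and $\dot R\geq c$.

Take $n_k^0=e^{-G(0)s/k}\chi_{B_1}$, with $s>0$ to be chosen. Then $e^{-G(0)s}\leq p_k^0\leq2$ on $B_1$. The solution of \eqref{limit} with datum $n_k^0$ has no pressure until time $s/k$. From then on it is the patch solution delayed by $s/k$.

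We apply Theorem \ref{main}(b) with $n_k^0$ as the datum of both systems and $M=\max\{2,P_M\}$. For $t\geq s/k$ this gives $|X_k(a,t)-X_\infty(a,t-s/k)|\leq C/k$, with $C$ independent of $s$. So, for $|a|=1$,
\[
|X_k(a,t)|\leq R(t)-\frac{cs-C}{k}.
\]
It remains to choose $s$ with $cs-C\geq1$.
\end{proof}

\begin{rem}\label{rem:times}
Let $t_0\in\cT$. By Lemma \ref{lem:AB} and \eqref{formula}, for $s<t_0$,
\[
P_\infty(\cdot,t_0)-P_\infty(\cdot,s)\geq H(0)\chi_{\{\tau_\infty=t_0\}}-C(t_0-s).
\]
By \eqref{wdiff} and $K>0$, the function $w_\infty(a,\cdot)$ jumps upward at $t_0$ for every $a$. So does $P_\infty(a,\cdot)$ if $\tau_\infty(a)\leq t_0$. Since $w_k$ and $P_k$ are continuous in time, they cannot converge uniformly near $t_0$.

The proof of \eqref{claim} also shows that $p_\infty(\cdot,t)\to p_\infty(\cdot,0)$ in $L^1_{loc}$ as $t\to0$. The same is true of each $p_k$. Hence convergence of $W_k$ in $L^\infty((0,T),W^{2,r}_{loc})$ forces $p_k^0\to p_\infty(\cdot,0)$ in $L^1_{loc}$. In particular, for unprepared pressures, part (a) of \cite[Theorem 1.1]{KT} has to be read away from $t=0$.
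\end{rem}

\appendix
\section{}\label{app}

We show that \eqref{model} has a solution for fixed $k<\infty$ and data as in \eqref{initial}. Let
\[
\mathcal C=\{p\in L^\infty(\rr^d\times(0,\infty)):0\leq p\leq M\}.
\]
In the weak-$*$ topology this set is convex, compact and metrizable. Given $p\in\mathcal C$, let $W=K*p$, let $X$ be the flow of $v=-DW$, and let $w=W(X,t)$. For each $a$, solve
\[
\nu\dot N=N\big(w-h(\Pi_k(N))\big),\qquad N(a,0)=n_k^0(a).
\]
Define $n$ by $n(X(a,t),t)=N(a,t)$, and put $\mathcal Sp=\Pi_k(n)$. Since $w\leq M\leq h(M)$, the map $\mathcal S$ sends $\mathcal C$ to itself.

To see that $\mathcal S$ is continuous, let $p^j\to p$ weakly-$*$. For fixed $a$, the function $(y,s)\mapsto DK(X(a,s)-y)$ is integrable on $\rr^d\times(0,T)$. Hence
\[
\int_0^t(v^j-v)(X(a,s),s)\,ds\to0.
\]
The convergence is uniform for $t\leq T$, because the integrands are uniformly bounded. The $v^j$ are uniformly log-Lipschitz, so Osgood's lemma gives $X^j(a,\cdot)\to X(a,\cdot)$. By equicontinuity, $X^j\to X$ locally uniformly.

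The same argument with $K$ in place of $DK$, together with the uniform Lipschitz bound on $W^j$, gives $\int_0^tw^j\,ds\to\int_0^tw\,ds$ for each $a$, uniformly for $t\leq T$. If $n_k^0(a)>0$, Gronwall's inequality for $\log N^j-\log N$ then shows that $N^j\to N$. If $n_k^0(a)=0$, both vanish. By \eqref{comp}, $\mathcal Sp^j\to\mathcal Sp$ in $L^1_{loc}$, and so weakly-$*$.

By the Schauder--Tychonoff theorem, $\mathcal S$ has a fixed point $p=\Pi_k(n)$. Along its trajectories $\dot N=N(G(p)-\diver v)$, so $(n,p,W)$ solves \eqref{model}.

\end{document}
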